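\documentclass[12pt]{article}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Light Cone Estimates and Infinite-Volume Dynamics for Pseudo-Relativistic Gases with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bosons or fermions in $\R^d$, $d\ge1$, with kinetic energy $\sqrt{1-\Delta}$ and an exponentially decaying pair potential. The potential may have a Coulomb singularity, or a power singularity of any order, and no ultraviolet cutoff is imposed. For initial states whose local particle numbers have a uniformly bounded exponential moment, we prove a Lieb--Robinson bound with a polynomial light cone, uniformly in the number of particles. We deduce that the dynamics has a thermodynamic limit at positive density, for all times. The states need not be close to equilibrium or have locally finite energy, and the potential need not be thermodynamically stable.
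\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the time evolution generated by the Hamiltonians
\begin{equation}\label{eq:H}
H_N=\sum_{i=1}^N\big(\omega_i+v(x_i)\big)+\sum_{1\le i<j\le N}w(x_i-x_j),\qquad \omega:=\sqrt{1-\Delta},
\end{equation}
when $N\to\infty$ at fixed density. The particles move in $\R^d$, $d\ge1$, and are either bosons or fermions. Their mass, the speed of light and Planck's constant are set to $1$. The potential $w$ is not rescaled with $N$.

The operator \eqref{eq:H} is the usual model of pseudo-relativistic matter \cite{Herbst,LiebYau}. Our basic example is a gas of electrons in $\R^3$ with the screened Coulomb repulsion $w(x)=\alpha|x|^{-1}e^{-\mu|x|}$, in the field $v$ of infinitely many screened point nuclei.

For quantum spin systems, the Lieb--Robinson bound \cite{LR} shows that distant parts of the system hardly affect a local observable, and this yields the infinite-volume dynamics. To do the same for particles in the continuum with a pair potential is an old problem of quantum statistical mechanics; see \cite[Section 6.3]{BR} and the introductions of \cite{GNRS,HLS}. Velocities, local particle numbers and, for realistic forces, the potential itself are all unbounded.

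Narnhofer and Thirring \cite{NT} constructed a dynamics for fermions whose interaction is cut off at high momenta. Gebert, Nachtergaele, Reschke and Sims \cite{GNRS} proved a Lieb--Robinson bound and the existence of the thermodynamic limit for fermions interacting through smeared fields. Their result was improved and extended by Hinrichs, Lemm and Siebert \cite{HLS}. These are the works closest to ours. Their kinetic energy is non-relativistic, and their bounds are not uniform as the smearing is removed. Buchholz \cite{Buchholz} obtained automorphisms of an extended resolvent algebra for bosons with continuous pair potentials, by an argument that treats each particle number separately.

For lattice bosons, where only the particle numbers are unbounded, light cones and infinite-volume dynamics are studied in \cite{KS,FLS,KVS,DLL,RSK}. For the kinetic energy $\omega$, bounds on the speed of particles are proved in \cite{SW,BFG}, propagation estimates for the many-body boson star equation are the subject of \cite{BDFGL}, and extended Fermi gases in a high-density scaling limit are treated in \cite{FPS}. A bound on the speed of particles does not by itself limit the speed of signals. The potential acts instantaneously, so a signal can run along a chain of particles that barely move. For infinite classical systems we refer to \cite{Lanford,Sinai,FD,CMP}.

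We solve the problem for the pseudo-relativistic gas \eqref{eq:H} with exponentially decaying, singular pair potentials. Our main estimate has the form
\begin{equation}\label{eq:informal}
\|\varrho_t-\varrho'_t\|_X\le\|\varrho-\varrho'\|_{X_r}+C_X\,r^{2d+2}\exp\big(-c\,(r/\jt^{\kappa})^{\gamma}\big),
\end{equation}
with explicit $\kappa,\gamma>0$. Here $\varrho,\varrho'$ are two states of bounded density, $\|\cdot\|_X$ is the trace distance of their restrictions to a region $X$, the set $X_r$ is the $r$-neighborhood of $X$, and $\jt=\sqrt{1+t^2}$. A Lieb--Robinson bound and the thermodynamic limit follow from \eqref{eq:informal}. The proof never uses an energy estimate. It does not cover the kinetic energy $-\Delta$, hard cores, or the unscreened Coulomb tail.

Section \ref{sec:main} contains the precise statements, and Section \ref{sec:prelim} collects the tools. We propagate density bounds in Section \ref{sec:density}. Section \ref{sec:short}, the core of the paper, establishes locality for short times. The light cone estimates and the infinite-volume dynamics are derived from it in Sections \ref{sec:cone} and \ref{sec:limit}. A one-body commutator estimate is proved in Appendix \ref{app}.

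\section{Main results}\label{sec:main}

Let $\hh=L^2(\R^d\times\Sigma)$, where $\Sigma$ is a finite set of labels such as spins. Let $\F=\bigoplus_N\F_N$ be the bosonic or fermionic Fock space over $\hh$. The potentials $v$ and $w$ are real and measurable, and the pair interaction is symmetric in the two particles. Both may depend on the labels, which we omit from the notation. We make two assumptions.

\begin{enumerate}
\item[(A)] There are $a\ge1$, $\mu>0$ and $C_w>0$ such that $|w(x)|\le C_w|x|^{-a}e^{-\mu|x|}$.
\item[(B)] For every $N$, the quadratic form of \eqref{eq:H} with domain
\[
\big\{\psi\in\F_N\cap H^{1/2}:\ |v(x_i)|^{1/2}\psi\in L^2\text{ and }|w(x_i-x_j)|^{1/2}\psi\in L^2\text{ for all }i\text{ and }j\ne i\big\}
\]
is densely defined, bounded below and closed.
\end{enumerate}

Assumption (B) only serves to define the self-adjoint operator $H=\bigoplus_NH_N$. The lower bound may depend on $N$ in any way. We set $U_t=e^{-itH}$ and $\tau_t(A)=U_t^*AU_t$. Throughout, $C$ and $c$ denote positive constants that depend only on $d,a,\mu$ and $C_w$.

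\begin{rem}
Given (A), assumption (B) holds in each of the following cases.
\begin{enumerate}
\item The potentials $v$ and $w$ are bounded below, and $v$ is locally bounded. This allows repulsive singularities of any order and strength.
\item The potential $v$ is bounded and $w(x)\ge-C|x|^{-s}$ with $s<1$. The negative part is then infinitesimally form bounded.
\item We have $d=3$, $w(x)=\alpha|x|^{-1}e^{-\mu|x|}$ with $\alpha\ge0$, and $v(x)=-z\sum_k|x-R_k|^{-1}e^{-\mu|x-R_k|}$, where $0\le z<2/\pi$ and $\inf_{k\ne l}|R_k-R_l|>0$. This follows by localizing Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$; see \cite{Herbst}.
\end{enumerate}
\end{rem}

For a Borel set $X\subset\R^d$, let $N_X$ be the number of particles in $X$, and let $\F_X\subset\F$ be the Fock space over $L^2(X\times\Sigma)$. We use the canonical factorization $\F\simeq\F_X\otimes\F_{X^c}$. The algebra $\A(X)$ consists of the bounded operators $A\otimes1$ that commute with $N_X$. Algebras of disjoint sets commute, for both statistics.

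For $A\in\A(\R^d)$, let $E_X(A)\in\A(X)$ be the compression of $A$ to $\F_X$, tensored with the identity. The map $E_X$ is a contraction and fixes $\A(X)$.

A \emph{Fock state} $\varrho$ is a density matrix on $\F$ that commutes with the total number of particles. We write $\varrho(A)=\mathrm{Tr}(\varrho A)$ and $\varrho_t=\varrho\circ\tau_t$. The state $\varrho\circ E_X$ is obtained from $\varrho$ by deleting all particles outside $X$. We set
\[
\|\varrho-\varrho'\|_X:=\sup\big\{|\varrho(A)-\varrho'(A)|:\ A\in\A(X),\ \|A\|\le1\big\}.
\]
Finally, $Q$ always denotes a cube $y+[0,1)^d$ with $y\in\mathbb Z^d$. We write $\#X$ for the number of such cubes that meet $X$, and $X_r=\{x:\mathrm{dist}(x,X)<r\}$.

\subsection{Density bounds}

We measure the density of a state by
\begin{equation}\label{eq:M}
M(\varrho):=\inf\big\{M\ge1:\ \varrho\big(e^{N_Q/M}\big)\le2\text{ for all }Q\big\}.
\end{equation}
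This is the only information on the initial state that we use.

\begin{prop}[Propagation of density bounds]\label{prop:density}
Assume (A) and (B). For all Fock states $\varrho$ and all $t\in\R$,
\[
M(\varrho_t)\le C\jt^dM(\varrho).
\]
\end{prop}

\subsection{Light cone estimates}

Our first main result compares two evolutions whose initial states and external potentials may differ arbitrarily far from the observer.

\begin{theo}[Light cone estimate]\label{th:cone}
Assume (A), and let $v,v'$ both satisfy (B). Let $X$ be a bounded Borel set, let $r\ge1$, and suppose that $v=v'$ on $X_r$. Let $\varrho_s$ and $\varrho_s'$ be Fock states evolving with $v$ and $v'$ respectively. Let $M$ be an upper bound for $M(\varrho_s)$ and $M(\varrho_s')$, for all $s$ between $0$ and $t$. Then
\begin{equation}\label{eq:cone}
\|\varrho_t-\varrho_t'\|_X\le\|\varrho_0-\varrho_0'\|_{X_r}+\mathcal E(X,r,t,M),
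\end{equation}
where
\[
\mathcal E(X,r,t,M):=C\,(\#X)^2\,r^{2d+2}\exp\Big[-c\Big(\frac{r}{\jt M^{a+2}}\Big)^{\gamma}\Big],\qquad\gamma:=\frac1{(2d+2)(a+2)}.
\]
One may always take $M=C\jt^d\max\{M(\varrho_0),M(\varrho_0')\}$.
\end{theo}

\begin{cor}[Lieb--Robinson bounds]\label{cor:LR}
Assume (A) and (B). Let $X,X'$ be bounded Borel sets at distance at least $r\ge1$, and let $A\in\A(X)$ and $B\in\A(X')$ have norm at most $1$. For every Fock state $\varrho$ with $M(\varrho)\le M$ and all $t\in\R$,
\begin{align}
\big|\varrho\big(\tau_t(A)-E_{X_r}(\tau_t(A))\big)\big|&\le\mathcal E\big(X,r,t,C\jt^dM\big),\label{eq:LR1}\\
\big|\varrho\big([\tau_t(A),B]\big)\big|&\le C\,\mathcal E\big(X,r,t,C\jt^dM\,\#X'\big).\label{eq:LR2}
\end{align}
\end{cor}

\begin{rem}\leavevmode
\begin{enumerate}
\item Up to logarithms, the radius of the light cone is $\jt^{1+d(a+2)}$. If both densities in Theorem \ref{th:cone} stay bounded in time, the radius is linear in $t$, again up to logarithms. We do not claim that the exponents are optimal.
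\item The constants are uniform in $v$, and in every regularization of $w$ that satisfies (A) and (B). This includes the truncations of an attractive screened Coulomb potential, although the untruncated potential violates (B) for large $N$.
\end{enumerate}
\end{rem}

The proof starts from a Gronwall estimate with bounded exponential weights, in which the potential drops out. For $\omega$ this argument is used in \cite{BFG}, building on \cite{SW}. Exponential weights for many particles appear in \cite{FLSZ}. Applied on large scales, the argument gives Proposition \ref{prop:density}.

The main step is to apply it again on a very small scale, in order to control the singularity. An annulus of unit width that contains at most $\nu$ particles contains an empty shell of width about $1/\nu$. The middle of this shell stays almost empty for a short time, whatever the potential. During that time, the part of $w$ with range $\eps\ll1/\nu$ cannot carry a signal across the shell. The rest of $w$ is bounded by $C\eps^{-a}$ and is treated by Duhamel's formula, with a new shell at each order. This resembles Sinai's cluster dynamics \cite{Sinai}. We separate the two sides of a shell with the partition of unity in Fock space of Derezi\'nski and G\'erard \cite{DG}.

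Empty shells of useful width exist only around small regions. We pass to large regions by swapping them, cube by cube, into a copy of the system. This device is due to Arrighi, Nesme and Werner \cite{ANW}. Truncating particle numbers and concatenating short time steps is familiar from lattice bosons \cite{KS,KVS}.

\subsection{Infinite-volume dynamics}

A \emph{locally normal state} is a family of normal states on the algebras $\A(X)$, $X$ bounded, that is compatible under restriction. Let $\mathcal S$ be the set of locally normal states with $M(\varrho)<\infty$. It contains, for example, all gauge-invariant quasi-free states whose expected number of particles per unit cube is bounded.

We say that a sequence $\varrho^n\in\mathcal S$ \emph{approximates} $\varrho\in\mathcal S$ if $\sup_nM(\varrho^n)<\infty$ and $\|\varrho^n-\varrho\|_X\to0$ for every bounded $X$. Every $\varrho\in\mathcal S$ is approximated by the Fock states $\varrho\circ E_{\Lambda_n}$, where $\Lambda_n$ are bounded sets that eventually contain any given ball.

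\begin{theo}[Thermodynamic limit of the dynamics]\label{th:limit}
Assume (A) and (B). There is a group $(T_t)_{t\in\R}$ of affine bijections of $\mathcal S$ with the following properties.
\begin{enumerate}
\item Let Fock states $\varrho^n$ approximate $\varrho\in\mathcal S$. Let them evolve with external potentials $v_n$ that satisfy (B) and eventually coincide with $v$ on any given ball. Then, for every bounded $X$,
\[
\|\varrho^n_t-T_t\varrho\|_X\to0,\qquad n\to\infty,
\]
uniformly for $t$ in bounded intervals.
\item The map $t\mapsto T_t\varrho$ is continuous for each seminorm $\|\cdot\|_X$, and $M(T_t\varrho)\le C\jt^dM(\varrho)$.
\item For $\varrho,\varrho'\in\mathcal S$, the estimate \eqref{eq:cone} holds for $T_t\varrho$ and $T_t\varrho'$, with $M=C\jt^d\max\{M(\varrho),M(\varrho')\}$.
\end{enumerate}
Moreover, $T_t$ is the only extension of the Fock space evolution to $\mathcal S$ that preserves approximation.
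\end{theo}

In particular, the limit depends neither on the shape of the finite samples nor on the potentials used to confine them.

\section{Preliminaries}\label{sec:prelim}

For bounded one-body operators $\theta$ and $\beta$, we use the notation
\[
\Gamma(\theta)=\theta^{\otimes N},\qquad\dG(\theta,\beta)=\sum_{i=1}^N\theta^{\otimes(i-1)}\otimes\beta\otimes\theta^{\otimes(N-i)}\qquad\text{on }\F_N,
\]
and $\dG(\beta)=\dG(1,\beta)$. All operators below conserve the total number of particles. Identities and inequalities are proved on each $\F_N$, with constants independent of $N$.

\subsection{Copies of the system}

We identify $\F(\hh^{\oplus k})$ with $\F^{\otimes k}$ in the canonical way. For $A$ conserving the number of particles, $A_j$ denotes $A$ acting on the $j$-th factor. The sum of the $k$ copies of $H$ describes particles with labels in $\Sigma\times\{1,\dots,k\}$, where different copies do not interact. It satisfies (A), with the same constants, and (B). Hence whatever we prove for $H$ also holds for several copies of $H$.

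For a Borel set $Y$, the isometry $(\one_Y,\one_{Y^c}):\hh\to\hh\oplus\hh$ induces an isometry $J_Y=\Gamma((\one_Y,\one_{Y^c})):\F\to\F\otimes\F$. It implements the factorization $\F\simeq\F_Y\otimes\F_{Y^c}$, so that
\begin{equation}\label{eq:J}
E_Y(A)=J_Y^*A_1J_Y\quad\text{for }A\in\A(\R^d),\qquad J_YA=A_1J_Y\quad\text{for }A\in\A(Y).
\end{equation}

We also need modified Hamiltonians
\begin{equation}\label{eq:mod}
\tilde H=\dG(h+v)+\sum_{i<j}\tilde w(x_i,x_j),
\end{equation}
where $h-\omega$ is bounded and self-adjoint, and $\tilde w-w$ is bounded, real and symmetric. On each $\F_N$ these are bounded perturbations of $H$, with the same form domain.

The following observation settles all questions of domains. Let $\theta=(\theta_1,\dots,\theta_k):\hh\to\hh^{\oplus k}$ be multiplication by smooth functions that are bounded together with their derivatives. Let $\tilde H$ on $\F$ and $\tilde H'$ on $\F^{\otimes k}$ be of the form \eqref{eq:mod} with the same $h$. Suppose that each one-body and each two-body potential term takes the same value in both, whenever the particles at $x_1,\dots,x_N$ are placed in copies $j_1,\dots,j_N$ with $\prod_i\theta_{j_i}(x_i)\neq0$. Then
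\begin{equation}\label{eq:intertwine}
\tilde H'\,\Gamma(\theta)-\Gamma(\theta)\,\tilde H=\dG(\theta,[h,\theta]).
\end{equation}
Indeed, $\Gamma(\theta)$ and its adjoint map the form domains into each other and the potentials cancel, so \eqref{eq:intertwine} holds for the forms. The right side is bounded on $\F_N$ by Lemma \ref{lem:comm} below. Hence $\Gamma(\theta)$ maps the domain of $\tilde H$ in $\F_N$ into the domain of $\tilde H'$, and \eqref{eq:intertwine} holds there. In the same way, $[\tilde H,\dG(f)]=\dG([h,f])$ for scalar functions $f$ of this kind.

\subsection{Splitting the kinetic energy}

Off the diagonal, $\omega$ has the integral kernel $-k(x-y)$, where
\begin{equation}\label{eq:k}
0\le k(z)\le C|z|^{-d-1}e^{-|z|/2};
\end{equation}
see Appendix \ref{app}. Fix a radial $\zeta\in C_0^\infty(\{|z|<1\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|z|\le\frac12$. For $0<\eps\le1$, let $K_\eps$ be convolution with $-k(z)(1-\zeta(z/\eps))$, and set $\omega_\eps:=\omega-K_\eps$. The kernel of $\omega_\eps$ is supported in $|x-y|\le\eps$, and
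\begin{equation}\label{eq:K}
\int k(z)\big(1-\zeta(z/\eps)\big)e^{|z|/4}\,dz\le C\eps^{-1}.
\end{equation}

\begin{lemma}\label{lem:comm}
Let either $h=\omega$ and $\Lambda\ge4$, or $h=\omega_\eps$ and $\Lambda=\eps$. Let $f$ and $F>0$ be smooth, real and bounded, with
\[
|\nabla f|\le F/\Lambda,\qquad|\nabla^2f|\le F/\Lambda^2,\qquad|\nabla F|\le F/\Lambda.
\]
Then $\|F^{-1}[h,f]\|=\|[h,f]F^{-1}\|\le C/\Lambda$.
\end{lemma}

The proof is given in Appendix \ref{app}.

\subsection{Weighted estimates}

\begin{lemma}\label{lem:dom}
Let $f>0$ be a bounded function, and let $\beta$ be self-adjoint with $\|f^{-1}\beta\|\le b$. Then $\pm\beta\le bf$ and $\|\dG(\beta)\psi\|\le b\|\dG(f)\psi\|$.
\end{lemma}

\begin{proof}
We have $\beta^2\le b^2f^2$, hence $|\beta|\le bf$ because the square root is operator monotone. Therefore $\beta\otimes\beta\le|\beta|\otimes|\beta|\le b^2f\otimes f$. Expanding the squares gives $\dG(\beta)^2\le b^2\dG(f)^2$.
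\end{proof}

\begin{lemma}\label{lem:weights}
Let $\tilde H$ be as in \eqref{eq:mod} and $V_t=e^{-it\tilde H}$. Let $f>0$ be smooth and bounded together with its derivatives, with $\|f^{-1}[h,f]\|\le b$. Then, for $\lambda\ge0$ and $t\in\R$,
\begin{align}
\|\dG(f)V_t\psi\|&\le e^{b|t|}\|\dG(f)\psi\|,\label{eq:w1}\\
V_t^*\,\Gamma(1+\lambda f)\,V_t&\le\Gamma(1+e^{b|t|}\lambda f).\label{eq:w2}
\end{align}
\end{lemma}

\begin{proof}
Take $t>0$; negative times are treated in the same way. Let $\beta=i[h,f]$ and $\psi_s=V_s\psi$. By Lemma \ref{lem:dom},
\[
\frac{d}{ds}\|\dG(f)\psi_s\|^2=2\,\mathrm{Re}\langle\dG(f)\psi_s,\dG(\beta)\psi_s\rangle\le2b\|\dG(f)\psi_s\|^2,
\]
which gives \eqref{eq:w1}. With $\lambda_s=e^{b(t-s)}\lambda$, the identity \eqref{eq:intertwine} gives
\[
\frac{d}{ds}\langle\psi_s,\Gamma(1+\lambda_sf)\psi_s\rangle=\lambda_s\big\langle\psi_s,\dG(1+\lambda_sf,\ \beta-bf)\psi_s\big\rangle.
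\]
This is non-positive, because $1+\lambda_sf\ge0$ and $\beta-bf\le0$. Hence \eqref{eq:w2} holds.
\end{proof}

\section{Density bounds}\label{sec:density}

Fix a smooth $\phi\ge0$ that vanishes on the unit ball and equals $|x|$ for $|x|\ge2$. For $y\in\R^d$ and $L\ge4$, set $g(x)=\exp(-c_0\phi((x-y)/L))$. If $c_0$ is small enough, there is $C_0\ge1$ such that
\begin{equation}\label{eq:g}
g=1\text{ on }\{|x-y|<L\},\qquad|\nabla g|\le\frac gL,\qquad|\nabla^2g|\le\frac g{L^2},\qquad\sum_Q\sup_Qg\le C_0L^d.
\end{equation}
In particular $g(x')\le e^{|x-x'|/L}g(x)$.

Suppose that $M(\varrho)\le M$ and $\lambda C_0L^dM\le1$. The numbers $p_Q=\lambda M\sup_Qg$ then have sum at most $1$. The operators $N_Q$ commute, so convexity of the exponential gives
\begin{equation}\label{eq:moment}
\varrho\big(\Gamma(1+\lambda g)\big)\le\varrho\Big(\exp\sum_Qp_QN_Q/M\Big)\le2.
\end{equation}
The same argument gives, for bounded $Y$,
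\begin{equation}\label{eq:momentY}
\varrho\big(e^{N_Y/(M\,\#Y)}\big)\le2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Given $Q$, take $y\in Q$ and $L=(4+d)\jt$, so that $g=1$ on $Q$. By Lemma \ref{lem:comm}, the bound \eqref{eq:w2} holds for $H$ and $f=g$, with $b|t|\le C$. Choose $\lambda=(e^CC_0L^dM(\varrho))^{-1}\le1$. Then
\[
\varrho_t\big(e^{\lambda N_Q/2}\big)\le\varrho_t\big(\Gamma(1+\lambda g)\big)\le\varrho\big(\Gamma(1+e^C\lambda g)\big)\le2
\]
by \eqref{eq:moment}. Thus $M(\varrho_t)\le2/\lambda$.
\end{proof}

\section{Locality for short times}\label{sec:short}

Throughout this section we fix $M\ge1$ and an integer $\ell\ge\ell_0:=\max\{6,d+1,2/\mu\}$. The error terms will be exponentially small in $\ell$. We set
\begin{equation}\label{eq:param}
L=\ell^2,\qquad\lambda=\frac1{32C_0L^dM},\qquad\nu=\frac\ell\lambda,\qquad\eps=\frac{c_1}{\ell\nu},\qquad\delta=c_2\,\frac{\eps^a}{\nu^2}.
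\end{equation}
The constants $c_1,c_2\in(0,1)$ are chosen small, in this order, depending only on $d,a,\mu,C_w$. Here $\nu$ is a bound for the number of particles in a ball of radius $L$, the length $\eps$ is the range of the singular part of $H$, and $\delta$ is the time step. Note that $\delta\le c_2\eps$.

In Subsections \ref{ss:split}--\ref{ss:small} we work around a point $y$. No constant depends on $v$, so we take $y=0$ and write $B_r=\{|x|<r\}$. With $g$ as in \eqref{eq:g}, let
\[
\cN=\dG(g),\qquad W_j=\Gamma(1+2^j\lambda g)^{1/2},\quad0\le j\le5.
\]
These operators commute with $\A(B_L)$, because $g=1$ on $B_L$. Since $W_0\ge e^{\lambda\cN/4}$ and $\lambda\nu=\ell$, we have
\begin{equation}\label{eq:tails}
(1+\cN)^2\le C\nu^2W_0,\qquad(1+\cN)^2\one_{\cN>\nu}\le C\nu^2e^{-\ell/8}W_0.
\end{equation}
These are pointwise inequalities between multiplication operators.

\subsection{Removing the bounded terms near a ball}\label{ss:split}

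Let $\ell\le r\le L-\ell$, and set $D=B_{r+3}$ and $D'=B_{r+\ell}\subset B_L$. Define $\tilde H$ by \eqref{eq:mod} with
\[
h=\omega_\eps+\one_{D^c}K_\eps\one_{D^c},\qquad
\tilde w(x,x')=\begin{cases}w(x-x')&\text{if }|x-x'|\le\eps,\text{ or if }x,x'\in D^c,\\0&\text{otherwise.}\end{cases}
\]
Every term of $\tilde H$ that involves a point of $D$ has range at most $\eps$. We write $V_t=e^{-it\tilde H}$, $\tilde\tau_t(A)=V_t^*AV_t$ and $P=H-\tilde H$.

Lemma \ref{lem:comm} and \eqref{eq:K} give $\|g^{-1}[\omega,g]\|\le C$ and $\|g^{-1}[h,g]\|\le C/\eps$. For $c_2$ small, \eqref{eq:w2} therefore yields
\begin{equation}\label{eq:Wstep}
\|W_jU_t\psi\|\le\|W_{j+1}\psi\|,\qquad\|W_jV_t\psi\|\le\|W_{j+1}\psi\|,\qquad|t|\le\delta.
\end{equation}

\begin{lemma}\label{lem:P}
There is $P^{\mathrm b}\in\A(D')$ such that
\[
\|P^{\mathrm b}\|\le C\eps^{-a}\nu^2,\qquad\|(P-P^{\mathrm b})\psi\|\le C\eps^{-a}\nu^2e^{-c\ell}\|W_0\psi\|.
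\]
\end{lemma}

\begin{proof}
The operator $P$ consists of the matrix elements of $K_\eps$, and of the pair terms at distance larger than $\eps$, for which at least one of the two points lies in $D$. Write $P=P'+P''$, where $P'$ contains the terms with both points in $D'$.

The operator $P'$ acts on $\F_{D'}$ and commutes with $N_{D'}$. By (A) and \eqref{eq:K}, we have $\|P'\psi\|\le C\eps^{-a}\|N_{D'}^2\psi\|$. We set $P^{\mathrm b}=P'\one_{N_{D'}\le\nu}$, which satisfies the first bound. Since $N_{D'}\le\cN$, the difference $P'-P^{\mathrm b}$ is controlled by the second inequality in \eqref{eq:tails}.

In each term of $P''$, one point $x$ lies in $D$ and the other point $x'$ lies outside $D'$. Thus $|x-x'|\ge\ell/2$, $g(x)=1$ and $g(x')\ge e^{-|x-x'|/L}$. As $L\ge2/\mu$, the pair terms are bounded by $Ce^{-c\ell}g(x)g(x')$, and their sum by $Ce^{-c\ell}\cN^2$. The one-body part is $\dG(\beta)$, where
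\[
\beta=\one_DK_\eps\one_{(D')^c}+\one_{(D')^c}K_\eps\one_D.
\]
Schur's test and \eqref{eq:k} give $\|g^{-1}\beta\|\le Ce^{-c\ell}$. By Lemma \ref{lem:dom}, we obtain $\|P''\psi\|\le Ce^{-c\ell}\|(1+\cN)^2\psi\|$. The first inequality in \eqref{eq:tails} completes the proof.
\end{proof}

\subsection{Empty shells}

The next lemma shows that the singular part of the Hamiltonian transmits almost nothing during one time step. Its proof uses no bound on $w$.

\begin{lemma}\label{lem:shell}
Let $O\in\A(B_r)$ with $\|O\|\le1$, and set $\hat O_t=E_D(\tilde\tau_t(O))$. For $|t|\le\delta$,
\[
\|(\tilde\tau_t(O)-\hat O_t)\psi\|\le C\nu^2e^{-c\ell}\|W_0\psi\|.
\]
\end{lemma}

\begin{proof}
Divide the annulus $\{r+1\le|x|<r+2\}$ into $n=\lfloor\nu\rfloor+1$ concentric shells of width $2b=1/n$. Let $\Pi_j\in\A(D)$ be the projection onto the configurations whose first empty shell is the $j$-th one. If $\cN\le\nu$, some shell is empty. Hence
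\begin{equation}\label{eq:pigeon}
\one_{\cN\le\nu}=\sum_{j=1}^n\Pi_j\one_{\cN\le\nu}.
\end{equation}
Fix $j$, and let $R$ be the middle radius of the $j$-th shell. Set $Z=\{x:\ ||x|-R|\le3\eps\}$.

\emph{Step 1: the middle of the shell stays almost empty.} Choose $\chi\in C_0^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let
\[
f(x)=g(x)\exp\big(\ell\,\chi((|x|-R)/b)\big).
\]
Since $b\ge1/(4\nu)$, a small choice of $c_1$ ensures that
\[
3\eps\le b/2,\qquad|\nabla f|\le f/\eps,\qquad|\nabla^2f|\le f/\eps^2.
\]
In particular $f=e^\ell$ on $Z$. Moreover $f=g$ outside the shell, hence on $D^c$. Lemma \ref{lem:comm} and \eqref{eq:K} give $\|f^{-1}[h,f]\|\le C/\eps$. By \eqref{eq:w1}, for all $\psi$ and $|t|\le\delta$,
\begin{equation}\label{eq:NZ}
e^{\ell}\|N_ZV_t\psi\|\le\|\dG(f)V_t\psi\|\le C\|\dG(f)\psi\|.
\end{equation}

\emph{Step 2: the two sides evolve almost independently.} Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
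\[
\theta(x)=\Big(\vartheta\Big(\frac{R-|x|}\eps\Big),\ \vartheta\Big(\frac{|x|-R}\eps\Big)\Big),\qquad J=\Gamma(\theta):\F\to\F\otimes\F.
\]
If $\theta_1(x)\theta_2(x')\neq0$, then $x\in D$ and $|x-x'|>2\eps$, so that $\tilde w(x,x')=0$. Also, $\theta$ is constant on $D^c$, so that $[h,\theta]=[\omega_\eps,\theta]=:\beta$. Thus \eqref{eq:intertwine} gives
\[
(\tilde H\otimes1+1\otimes\tilde H)J-J\tilde H=\dG(\theta,\beta).
\]
Lemma \ref{lem:comm}, with $F$ constant, gives $\|\beta\|\le C/\eps$. Since $\omega_\eps$ has range $\eps$, we have $\beta=\one_Z\beta\one_Z$.

Decompose $\hh^{\otimes N}$ according to which particles lie in $Z$. The operator $\dG(\theta,\beta)$ respects this orthogonal decomposition. On a component with $m$ particles in $Z$, it has at most $m$ non-zero terms, each of norm at most $\|\beta\|$. Therefore
\[
\|\dG(\theta,\beta)\psi\|\le C\eps^{-1}\|N_Z\psi\|.
\]
The contractions $J$ and $J_{B_R}$ agree on the kernel of $N_Z$, so $\|(J-J_{B_R})\psi\|\le2\|N_Z\psi\|$. Duhamel's formula, \eqref{eq:NZ} and $\delta\le\eps$ now give
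\begin{equation}\label{eq:factor}
\big\|J_{B_R}V_t\psi-(V_t\otimes V_t)J_{B_R}\psi\big\|\le Ce^{-\ell}\|\dG(f)\psi\|,\qquad|t|\le\delta.
\end{equation}

\emph{Step 3: localization of the observable.} Write $G=\tilde\tau_t(O)=V_{-t}OV_t$. Since $f=1$ on $B_r$, the operator $O$ commutes with $\dG(f)$. Hence $\|\dG(f)OV_t\psi\|\le C\|\dG(f)\psi\|$ by \eqref{eq:NZ}. Apply \eqref{eq:factor} to $OV_t\psi$ at time $-t$ and to $\psi$ at time $t$, and use \eqref{eq:J}. This gives
\[
\|J_{B_R}G\psi-(G\otimes1)J_{B_R}\psi\|\le Ce^{-\ell}\|\dG(f)\psi\|.
\]
We apply $J_{B_R}^*$ and use that $\dG(f)=\cN$ on the range of $\Pi_j$. The result is
\begin{equation}\label{eq:oneshell}
\big\|\big(G-E_{B_R}(G)\big)\Pi_j\one_{\cN\le\nu}\big\|\le C\nu e^{-\ell}.
\end{equation}

It remains to replace $B_R$, which depends on $j$, by $D$. The operator $\Pi_j\one_{\cN\le\nu}$ leaves $\F_D$ invariant and equals $\Pi_j\one_{N_D\le\nu}$ there. Applying the contraction $E_D$ to the operator in \eqref{eq:oneshell}, we obtain
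\[
\big\|\big(E_D(G)-E_{B_R}(G)\big)\Pi_j\one_{N_D\le\nu}\big\|\le C\nu e^{-\ell}.
\]
As $N_D\le\cN$, the last two bounds give $\|(G-E_D(G))\Pi_j\one_{\cN\le\nu}\|\le C\nu e^{-\ell}$. We sum over $j$ using \eqref{eq:pigeon}. The remaining part is at most $2\|\one_{\cN>\nu}\psi\|$, which is controlled by \eqref{eq:tails}.
\end{proof}

\subsection{Observables with small support}\label{ss:small}

\begin{lemma}\label{lem:small}
Let $T\in\A(B_L^c)$ be a unitary operator that commutes with $W_3$. For $O\in\A(B_\ell)$ with $\|O\|\le1$, and $|t|\le\delta$,
\[
\|[\tau_t(O),T]\psi\|\le C\nu^2e^{-c\ell}\|W_3\psi\|.
\]
\end{lemma}

\begin{proof}
For $1\le m\le\ell$, let
\[
e_m=\sup\big\{\|[\tau_t(O),T]W_3^{-1}\|:\ O\in\A(B_{m\ell}),\ \|O\|\le1,\ |t|\le\delta\big\}.
\]
Clearly $e_m\le2$. Let $m<\ell$, and use the constructions above with $r=m\ell$. Differentiating $\tau_s(\tilde\tau_{t-s}(O))$ in $s$ gives
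\[
\tau_t(O)=\tilde\tau_t(O)+i\int_0^t\tau_s\big([P,\tilde\tau_{t-s}(O)]\big)\,ds.
\]
With $\Delta_u=\tilde\tau_u(O)-\hat O_u$, we rewrite this as
\begin{equation}\label{eq:recursion}
\tau_t(O)=\hat O_t+i\int_0^t\tau_s\big([P^{\mathrm b},\hat O_{t-s}]\big)\,ds+\mathcal R,
\end{equation}
where
\[
\mathcal R=\Delta_t+i\int_0^t\tau_s\big([P-P^{\mathrm b},\tilde\tau_{t-s}(O)]+[P^{\mathrm b},\Delta_{t-s}]\big)\,ds.
\]

Each term of $\mathcal R$ contains one factor $P-P^{\mathrm b}$ or $\Delta_u$. We bound this factor by Lemma \ref{lem:P} or Lemma \ref{lem:shell}, at the price of a weight $W_0$. To its right stand at most three evolution operators, and possibly $O$ or $P^{\mathrm b}$, which commute with the weights. By \eqref{eq:Wstep},
\[
\|\mathcal R\psi\|\le C\nu^2e^{-c\ell}\big(1+\delta\eps^{-a}\nu^2\big)\|W_3\psi\|\le C\nu^2e^{-c\ell}\|W_3\psi\|.
\]

Now take the commutator of \eqref{eq:recursion} with $T$. The operator $\hat O_t$ commutes with $T$. The operator $[P^{\mathrm b},\hat O_{t-s}]$ lies in $\A(B_{(m+1)\ell})$ and has norm at most $2\|P^{\mathrm b}\|$. For $c_2$ small, we have $2\delta\|P^{\mathrm b}\|\le\frac12$. Therefore
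\[
e_m\le C\nu^2e^{-c\ell}+\tfrac12e_{m+1}.
\]
Iterating, we get $e_1\le2C\nu^2e^{-c\ell}+2^{2-\ell}$, which proves the lemma.
\end{proof}

\subsection{Observables with arbitrary support}

\begin{prop}\label{prop:step}
Let $X$ be a bounded Borel set and $Y=X_L$. Let $A\in\A(X)$ with $\|A\|\le1$, and let $\varrho$ be a Fock state with $M(\varrho)\le M$. For $|t|\le\delta$,
\[
\big|\varrho(\tau_t(A))-\varrho\big(E_Y(\tau_t(A))\big)\big|\le C\,\#X\,\nu^2e^{-c\ell}.
\]
\end{prop}

\begin{proof}
We take three copies of the system and denote their joint evolution at time $t$ by $\tau$. Let $\sigma=\varrho\otimes|\Omega\rangle\langle\Omega|\otimes|\Omega\rangle\langle\Omega|$, where $\Omega$ is the vacuum.

Let $T=\Gamma(u)$, where the unitary $u$ on $\hh^{\oplus3}$ exchanges copies $1$ and $3$ over $Y^c$ and is the identity over $Y$. Let $Q_1,\dots,Q_n$ be the cubes that meet $X$. Define $S_k$ in the same way as $T$, by exchanging copies $1$ and $2$ over $Q_k\cap X$, and let $S=S_n\cdots S_1$. All these operators are self-adjoint and unitary. They commute with the weights $W_j$, for any center $y$, because $g$ acts in the same way on every copy.

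The operator $T$ moves the particles outside $Y$ into the third copy. Hence, by \eqref{eq:J},
\[
\varrho(\tau_t(A))=\sigma(\tau(A_1)),\qquad\varrho\big(E_Y(\tau_t(A))\big)=\sigma(T\tau(A_1)T).
\]
We have $A_1=SA_2S$. The operator $\tau(A_2)$ acts on the second copy only, so it commutes with $T$. The two quantities above are therefore equal to
\[
\sigma\big((T\tau(S))^*\,\tau(A_2)\,T\tau(S)\big)\qquad\text{and}\qquad\sigma\big((\tau(S)T)^*\,\tau(A_2)\,\tau(S)T\big),
\]
respectively. In terms of the Hilbert--Schmidt norm, their difference is at most
\[
2\big\|[\tau(S),T]\sigma^{1/2}\big\|_2\le2\sum_{k=1}^n\big\|[\tau(S_k),T]\,\tau(S_{k-1}\cdots S_1)\,\sigma^{1/2}\big\|_2.
\]

For the $k$-th term, center the balls and the weights at a point $y\in Q_k\cap X$. Then $S_k\in\A(B_\ell)$ and $T\in\A(B_L^c)$ in the triple system. By Lemma \ref{lem:small} for that system, and by \eqref{eq:Wstep} applied twice, this term is at most
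\[
C\nu^2e^{-c\ell}\big\|W_3\,\tau(S_{k-1}\cdots S_1)\,\sigma^{1/2}\big\|_2\le C\nu^2e^{-c\ell}\,\varrho(W_5^2)^{1/2}.
\]
Finally, $\varrho(W_5^2)\le2$ by \eqref{eq:moment} and the choice of $\lambda$.
\end{proof}

\subsection{Changing the external potential}

\begin{lemma}\label{lem:v}
Let $Y$ be a bounded Borel set, and suppose that $v=v'$ on $Y_L$. Let $\tau'$ be the evolution with $v'$. For $A\in\A(\R^d)$ with $\|A\|\le1$, for $M(\varrho)\le M$ and for $|t|\le1$,
\[
\big|\varrho\big(E_Y(\tau_t(A)-\tau'_t(A))\big)\big|\le C(M\,\#Y)^2e^{-cL}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ and $\theta$ be mollifications at unit scale of $\min\{\mathrm{dist}(\cdot,Y),L\}$ and of $\one_{Y_{3L/4}}$, respectively. Then $\theta=1$ on $Y_{L/2}$, and $\theta$ is supported in $Y_L$. For small $c_3>0$, the function $F=e^{c_3\varphi}$ satisfies $|\nabla F|\le F/4$ and $|\nabla^2F|\le F/16$. Moreover $F\le C$ on $Y$, and
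\[
|1-\theta|+|\nabla\theta|+|\nabla^2\theta|\le Ce^{-cL}F.
\]
Lemma \ref{lem:comm} gives $\|F^{-1}[\omega,F]\|\le C$ and $\|[\omega,\theta]F^{-1}\|\le Ce^{-cL}$.

Let $\psi\in\F_N\cap\F_Y$ be a unit vector. By \eqref{eq:w1}, for $|s|\le1$,
\[
\|F(x_i)U_s\psi\|\le\|\dG(F)U_s\psi\|\le CN.
\]
Summing over $i$, we obtain
\[
\|(1-\Gamma(\theta))U_s\psi\|+\|\dG(\theta,[\omega,\theta])U_s\psi\|\le CN^2e^{-cL}.
\]
By \eqref{eq:intertwine}, we have $H'\Gamma(\theta)-\Gamma(\theta)H=\dG(\theta,[\omega,\theta])$. Since $\Gamma(\theta)\psi=\psi$, Duhamel's formula gives $\|U_t\psi-U_t'\psi\|\le CN^2e^{-cL}$.

The state $\varrho\circ E_Y$ is a mixture of such vectors $\psi$. The quantity to be estimated is thus at most $Ce^{-cL}\varrho(N_Y^2)$, and \eqref{eq:momentY} completes the proof.
\end{proof}

\section{Light cone estimates}\label{sec:cone}

\begin{proof}[Proof of Theorem \ref{th:cone}]
We may assume that $t\neq0$. By \eqref{eq:param}, there is a constant $C_1$ such that
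\[
\frac L\delta=C_1M^{a+2}\ell^{(2d+2)(a+2)}=C_1M^{a+2}\ell^{1/\gamma}.
\]
Let $\ell$ be the largest non-negative integer with $3C_1\jt M^{a+2}\ell^{1/\gamma}\le r$. If $\ell<\ell_0$, then $\mathcal E\ge2$ for a suitable choice of $C$, and there is nothing to prove.

Otherwise, let $n=\lceil|t|/\delta\rceil$ and $s=t/n$. Then $|s|\le\delta$ and $(n+1)L\le3\jt L/\delta\le r$. Define $X^{(0)}=X$ and $X^{(k+1)}=(X^{(k)})_L$, so that $X^{(n+1)}\subset X_r$. Set
\[
d_k=\|\varrho_{ks}-\varrho'_{ks}\|_{X^{(n-k)}},\qquad0\le k\le n.
\]

Let $k<n$ and $Y=X^{(n-k)}$, and let $A\in\A(X^{(n-k-1)})$ with $\|A\|\le1$. We compare in turn the five numbers
\[
\varrho_{ks}(\tau_s(A)),\quad\varrho_{ks}(E_Y\tau_s(A)),\quad\varrho_{ks}(E_Y\tau_s'(A)),\quad\varrho'_{ks}(E_Y\tau'_s(A)),\quad\varrho'_{ks}(\tau_s'(A)).
\]
The first and the last differences are controlled by Proposition \ref{prop:step}, and the second by Lemma \ref{lem:v}. The third is at most $d_k$, because $E_Y\tau_s'(A)$ lies in the unit ball of $\A(Y)$. Since $M\le\nu$, we obtain
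\[
d_{k+1}\le d_k+C(\#X_r)^2\nu^2e^{-c\ell}.
\]
We sum over $k$, and use $n\le r$, $\nu^2\le\delta^{-1}\le r$ and $\#X_r\le Cr^d\,\#X$. This gives
\[
\|\varrho_t-\varrho_t'\|_X=d_n\le\|\varrho_0-\varrho_0'\|_{X_r}+C(\#X)^2r^{2d+2}e^{-c\ell}.
\]
By the choice of $\ell$, this is \eqref{eq:cone}. The last statement of the theorem is Proposition \ref{prop:density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LR}]
The state $\varrho'=\varrho\circ E_{X_r}$ agrees with $\varrho$ on $X_r$, and $M(\varrho')\le M(\varrho)$. Thus \eqref{eq:LR1} follows from Theorem \ref{th:cone}.

Let $\Delta=\tau_t(A)-E_{X_r}(\tau_t(A))$. Since $X'$ is disjoint from $X_r$, we have $[\tau_t(A),B]=\Delta B-B\Delta$. By polarization,
\[
\Delta B=\sum_{k=0}^3i^{-k}G_k^*\Delta G_k,\qquad G_k=\tfrac12(1+i^kB),
\]
and there is a similar formula for $B\Delta$. It therefore suffices to bound $\varrho(G^*\Delta G)$ for contractions $G\in\A(X')$.

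Consider the Fock state $\sigma=G\varrho G^*+(1-\varrho(G^*G))\varrho$, and let $M'=(1+\#X')M$. The operator $G$ commutes with $N_{Q\cup X'}$, which dominates $N_Q$. By \eqref{eq:momentY},
\[
\sigma\big(e^{N_Q/M'}\big)\le2\varrho\big(e^{N_{Q\cup X'}/M'}\big)\le4.
\]
The Cauchy--Schwarz inequality gives $M(\sigma)\le2M'$. Since $|\varrho(G^*\Delta G)|\le|\sigma(\Delta)|+|\varrho(\Delta)|$, the bound \eqref{eq:LR2} follows from \eqref{eq:LR1} applied to $\sigma$ and to $\varrho$.
\end{proof}

\section{Infinite-volume dynamics}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Let $\varrho^n$ and $v_n$ be as in the first statement, and let $M=\sup_nM(\varrho^n)$. Fix a bounded set $X$ and $t_0>0$. For every $r\ge1$, Theorem \ref{th:cone} gives
\[
\limsup_{n,m\to\infty}\ \sup_{|t|\le t_0}\|\varrho^n_t-\varrho^m_t\|_X\le\mathcal E\big(X,r,t_0,C\langle t_0\rangle^dM\big).
\]
The right side tends to $0$ as $r\to\infty$. Hence the restrictions of $\varrho^n_t$ to $\A(X)$ converge in norm, uniformly for $|t|\le t_0$. Their limits are normal and compatible, so they define a locally normal state $T_t\varrho$. Interlacing two sequences shows that $T_t\varrho$ does not depend on the choice of $(\varrho^n,v_n)$. This proves the first statement.

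Now take $v_n=v$ and $\varrho^n=\varrho\circ E_{B_n}$, so that $M(\varrho^n)\le M(\varrho)$. This choice shows that $T_t$ is affine. Each map $t\mapsto\varrho^n_t$ is continuous in trace norm, and local continuity passes to the locally uniform limit. The condition in \eqref{eq:M} also passes to the limit, by truncating $e^{N_Q/M}$ and using monotone convergence. Proposition \ref{prop:density} then gives $M(T_t\varrho)\le C\jt^dM(\varrho)$, and in particular $T_t\varrho\in\mathcal S$. This proves the second statement. The third follows by letting $n\to\infty$ in \eqref{eq:cone}.

For each $s$, the Fock states $\varrho^n_s$ approximate $T_s\varrho$. By the first statement,
\[
T_tT_s\varrho=\lim_n(\varrho_s^n)_t=\lim_n\varrho^n_{t+s}=T_{t+s}\varrho.
\]
Since $T_0$ is the identity, the maps $T_t$ form a group of bijections.

Constant sequences show that $T_t$ extends the Fock space evolution. The second and third statements show that $T_t$ preserves approximation. It is the only such extension, because every element of $\mathcal S$ is approximated by Fock states.
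\end{proof}

\appendix
\section{Commutators of the kinetic energy with weights}\label{app}

For $\xi\in\R^d$ we have the elementary identity
\[
\sqrt{1+|\xi|^2}-1=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-s|\xi|^2}\big)e^{-s}s^{-3/2}\,ds.
\]
It gives, for $u\in C_0^\infty(\R^d)$,
\[
(\omega-1)u(x)=\mathrm{p.v.}\!\int k(z)\big(u(x)-u(x+z)\big)dz,\qquad k(z)=\frac1{2\sqrt\pi}\int_0^\infty\frac{e^{-s-|z|^2/(4s)}}{(4\pi s)^{d/2}}\,\frac{ds}{s^{3/2}}.
\]
The bound \eqref{eq:k} follows from $s+|z|^2/(8s)\ge|z|/2$ and scaling.

\begin{proof}[Proof of Lemma \ref{lem:comm}]
Let $k_h=k$ if $h=\omega$, and $k_h=k\,\zeta(\cdot/\eps)$ if $h=\omega_\eps$. Then
\[
[h,f]u(x)=-\mathrm{p.v.}\!\int k_h(z)\big(f(x+z)-f(x)\big)u(x+z)\,dz.
\]
Write $f(x+z)-f(x)=\nabla f(x)\cdot z+\mathcal R(x,z)$. Since $\log F$ is Lipschitz with constant $1/\Lambda$,
\[
|\mathcal R(x,z)|\le\Lambda^{-2}|z|^2e^{|z|/\Lambda}F(x).
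\]

The linear term gives the operator $\nabla f\cdot[h,x]$. The Fourier multiplier $[\omega,x]$ has symbol $-i\xi/\sqrt{1+|\xi|^2}$, which is bounded by $1$. The symbol of $[\omega_\eps,x]$ is the convolution of this function with a multiple of the Fourier transform of $\zeta(\cdot/\eps)$, whose $L^1$ norm does not depend on $\eps$. In both cases $\|F^{-1}\nabla f\cdot[h,x]\|\le C/\Lambda$.

By Young's inequality, the remainder contributes at most
\[
\Lambda^{-2}\int k_h(z)|z|^2e^{|z|/\Lambda}\,dz
\]
to $\|F^{-1}[h,f]\|$. By \eqref{eq:k}, this is at most $C\Lambda^{-2}$ if $h=\omega$ and $\Lambda\ge4$, and at most $C\eps^{-1}$ if $h=\omega_\eps$ and $\Lambda=\eps$. The equality of the two norms follows by taking adjoints.
\end{proof}

\end{document}
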